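\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title[Composition operators and change of weights]{A short proof of the
change of weights theorem for composition operators on Haagerup $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47B33}

\begin{abstract}
We derive the theorem of Goldstein and Labuschagne on composition operators
between Haagerup $L^p$-spaces, for arbitrary faithful normal semifinite
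weights, from a single estimate for positive maps.
\end{abstract}

\maketitle

\section{Introduction}

A nonsingular transformation $T$ from a measure space $(X_2,m_2)$ to a measure
space $(X_1,m_1)$ acts on functions by $f\mapsto f\circ T$, and $\|f\circ
T\|_q$ is just the $L^q$-norm of $f$ for the image of $m_2$. Whether this
action is bounded from $L^p$ to $L^q$ is therefore a question about two
measures on $X_1$. For von Neumann algebras the transformation becomes a normal
Jordan $*$-morphism $J:\M_1\to\M_2$, the measures become weights
$\varphi_1,\varphi_2$, and the image measure becomes
$\varphi_J=\varphi_2\circ J$. The equality of norms is now lost.

Two questions arise. Does a bounded change of weights from $\varphi_1$ to
$\varphi_J$ still yield a bounded composition operator? And when does the
converse hold? The main theorem of Goldstein and Labuschagne \cite{GLa} answers
the first question affirmatively. It also gives the converse for all pairs
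$(p,q)$ of a fixed ratio taken together, and for a single pair under invariance
and commutation hypotheses. We prove the whole of it again as Theorem
\ref{main}.

The proof in \cite{GLa} factors the composition operator into five maps between
$L^p$-spaces. It relies on the description of module maps by Junge and Sherman
\cite{JS} (which is reproved there), on Watanabe's extension of Jordan
isomorphisms to crossed products \cite{W}, on Terp's interpolation theorem for
weights \cite{Tp2}, on the extension theorem for positive maps \cite[Theorem
5.1]{HJX}, and on a study of the densities of commuting weights. We assume none
of these results. Instead we compare norms on the algebras themselves, using two
observations. Firstly, an estimate for a positive map need only be checked on
positive elements. Secondly, the norm given by a weight $\varphi$ is the
supremum of the norms given by the functionals below it, and each such
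functional has the form $\varphi(c^*\cdot c)$. Interpolation is then needed only
for states, and only once. The outcome is Proposition \ref{key}, from which the
theorem follows by suitable choices of the positive map.

Several ingredients have a history. Interpolating a positive map between $\M$
and $L^1$ is the method of \cite{GL1} and \cite[Section 5]{HJX}, and also of the
work on R\'enyi divergences in \cite{Be,MR,Je}. In particular Proposition
\ref{key}(1) is, up to a constant, the known extension theorem in the form used
in \cite{GLa}. Lemma \ref{sep} is an $L^p$-relative of the Hahn--Banach lemma of
Haagerup \cite{H1} that is used in \cite{HJX}, and the contractions of Lemma
\ref{contr} are the familiar analytic continuations of Connes cocycles. The use
of a conditional expectation for the converse comes from \cite{GLa}. Coine,
Laforge and Ricard \cite{CLR} recently showed that the norm of a bounded
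positive map between tracial $L^p$-spaces can be computed on the positive cone.
Here it is boundedness itself that has to be obtained from that cone.

\section{Prerequisites}

Throughout, $\M$, $\N$, $\M_1$ and $\M_2$ are von Neumann algebras, and
$\varphi_i$ is a faithful normal semifinite (\emph{fns}) weight on $\M_i$. The
letters $\omega$ and $\nu$ always denote normal positive functionals, and $p^*$
is the index conjugate to $p$. Every normal weight is the supremum of an
increasing net of such functionals (\cite[Theorem 1.8]{H1}, \cite[Theorem
7.2]{PT}).

For the Haagerup spaces $L^p(\M)$ we refer to \cite[Chapter II]{Tp}. They
consist of measurable operators affiliated with a crossed product of $\M$, and
up to a canonical identification they do not depend on the weight used to build
it. We freely use H\"older's inequality, the duality given by $\tr$, the uniform
convexity of $L^p(\M)$ for $2\le p<\infty$, and the identification $L^p(e\M
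e)=eL^p(\M)e$ for a projection $e$. A normal semifinite weight $\varphi$ has a
density $h_\varphi$, which is a positive self-adjoint operator affiliated with
the crossed product. The dual action $\theta$, whose fixed point algebra is
$\M$, satisfies $\theta_s(h_\varphi)=e^{-s}h_\varphi$. The map $\varphi\mapsto
h_\varphi$ preserves order and increasing limits in the sense of quadratic forms
(see also \cite[Theorem 1.12]{H2}), and it takes $\varphi(c^*\cdot c)$ to the
form $ch_\varphi c^*$. Finite weights correspond to the elements of
$L^1(\M)_+$, with $\omega(a)=\tr(h_\omega a)$.

Let $\fm_\varphi$ be the span of the positive elements of finite weight. For
$1\le p<\infty$, let $\fm^{(p)}_\varphi$ be the span of the products $x^*y$ for
which $h_\varphi^{1/(2p)}x^*$ and $h_\varphi^{1/(2p)}y^*$ lie in $L^{2p}(\M)$.
The symmetric embedding, informally $a\mapsto
h_\varphi^{1/(2p)}ah_\varphi^{1/(2p)}$, is the linear map
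\[
\ii^{(p)}_\varphi:\fm^{(p)}_\varphi\to L^p(\M),\qquad
x^*y\mapsto (h_\varphi^{1/(2p)}x^*)(h_\varphi^{1/(2p)}y^*)^*.
\]
For an \emph{fns} weight one has $\fm_\varphi\subset\fm_\varphi^{(p)}$, and
$\ii^{(p)}_\varphi(\fm_\varphi)$ is dense in $L^p(\M)$ \cite[Section 2]{GL2}. A
normal semifinite weight with central support is treated as an \emph{fns} weight
on the corresponding direct summand.

We shall call on three classical theorems.

\begin{enumerate}
\item[(K)] \emph{Interpolation for states.} Let $\omega$ be faithful, and let
$X_p$ be the completion of $\M$ in the norm
$\|h_\omega^{1/(2p)}ah_\omega^{1/(2p)}\|_p$. Then the complex method gives
$[\M,X_p]_{1/t}=X_{tp}$, with equal norms, for $1\le p<\infty$ and
$1<t<\infty$. This is \cite[Theorem 9.1]{Kos} together with reiteration
\cite[Theorem 4.6.1]{BeL}; see \cite[Section 2.2]{Je}.

\item[(PT)] \emph{Commuting weights.} Let $\varphi$ be \emph{fns}, and let $d\ge
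0$ be self-adjoint and affiliated with the centralizer of $\varphi$. Put
$d_\epsilon=d(1+\epsilon d)^{-1}$. Then
$\varphi_d(a)=\lim_{\epsilon\to0}\varphi(d_\epsilon^{1/2}ad_\epsilon^{1/2})$
defines a normal weight which increases with $d$. An \emph{fns} weight commutes
with $\varphi$ exactly when it has this form (\cite{PT}, \cite[Corollary
VIII.3.6]{Tak}).

\item[(T)] \emph{Conditional expectations.} Let $\varphi$ be \emph{fns}, and let
$\B\subset\M$ be a von Neumann subalgebra with unit $u$ which is invariant under
the modular group $\sigma^\varphi$. Then $u$ lies in the centralizer, so
$\varphi(u\cdot u)\le\varphi$. If $\varphi|_\B$ is semifinite, there is a normal
positive contraction $E:\M\to\B$ which fixes $\B$ pointwise and satisfies
$\varphi\circ E=\varphi(u\cdot u)$. This is \cite[Theorem IX.4.2]{Tak} applied
in $u\M u$.
\end{enumerate}

We also need the following standard consequence of the fact that, for
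$0<\beta\le1$, the function $t^\beta$ preserves order and increasing limits of
positive self-adjoint operators.

\begin{lemma}\label{contr}
Let $\varphi$ be a normal semifinite weight on $\M$ with density $h$, let $1\le
p<\infty$, and put $\alpha=1/(2p)$.
\begin{enumerate}
\item For each $\omega\le\varphi$ there is a contraction $c\in\M$ with
$ch^\alpha\subset h_\omega^\alpha$. When $p=1$ it satisfies
$\varphi(c^*ac)=\omega(a)$ for all $a\in\M_+$.
\item If $\varphi$ is faithful and $\omega_j\uparrow\varphi$, the corresponding
contractions $c_j$ tend strongly to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h_\omega^{2\alpha}\le h^{2\alpha}$, there is a unique contraction $c$
which vanishes on $\ker h$ and sends $h^\alpha\xi$ to $h_\omega^\alpha\xi$. By
uniqueness it belongs to the crossed product and is fixed by $\theta$, so
$c\in\M$. For $p=1$, taking adjoints gives $h^{1/2}c^*\supset h_\omega^{1/2}$. A
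measurable operator has no proper closed affiliated extension, so equality
holds. Hence $\varphi(c^*\cdot c)$ has density $h_\omega$.

In (2), for $\xi$ in the domain of $h^\alpha$ we have $\langle
c_jh^\alpha\xi,\xi\rangle=\langle h_{\omega_j}^\alpha\xi,\xi\rangle\to\langle
h^\alpha\xi,\xi\rangle$. As $h^\alpha$ has dense domain and range, polarization
shows that $c_j\to1$ weakly. For contractions this implies strong convergence.
\end{proof}

\section{Defining composition operators by weighted norms}

For $a\in\M$, $1\le p<\infty$ and an arbitrary normal weight $\varphi$, put
\[
\|a\|_{p,\omega}=\|h_\omega^{1/(2p)}ah_\omega^{1/(2p)}\|_p,\qquad
\|a\|_{p,\varphi}=\sup_{\omega\le\varphi}\|a\|_{p,\omega}\in[0,\infty].
\]
By Lemma \ref{contr}(1) the first quantity increases with $\omega$, so the two
formulas agree when $\varphi$ is finite. The following properties are clear for
functionals and pass to the supremum. The function $\|\cdot\|_{p,\varphi}$ is a
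$\sigma$-weakly lower semicontinuous seminorm (possibly taking the value
$\infty$). It is increasing on $\M_+$, and it increases with $\varphi$. If $e$
is a projection with $\varphi(1-e)=0$, then
$\|a\|_{p,\varphi}=\|eae\|_{p,\varphi}$. Finally,
\begin{equation}\label{values}
\|1\|_{p,\varphi}=\varphi(1)^{1/p},\qquad
\|a\|_{1,\varphi}=\varphi(a)\quad(a\ge0).
\end{equation}

\begin{lemma}\label{same}
If $\varphi$ is normal and semifinite with central support, then
$\|a\|_{p,\varphi}=\|\ii^{(p)}_\varphi(a)\|_p$ for every
$a\in\fm^{(p)}_\varphi$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is faithful, and we use the notation of Lemma
\ref{contr}. If $\xi=h^\alpha x^*$ lies in $L^{2p}(\M)$, then $h_\omega^\alpha
x^*=c\xi$. Therefore $h_\omega^\alpha
ah_\omega^\alpha=c\,\ii^{(p)}_\varphi(a)c^*$, which gives the inequality $\le$.
Now let $\omega_j\uparrow\varphi$. Then $c_j\xi\to\xi$ weakly in $L^{2p}(\M)$
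and $\|c_j\xi\|_{2p}\le\|\xi\|_{2p}$, so the convergence is in norm by uniform
convexity. By H\"older's inequality
$c_j\ii^{(p)}_\varphi(a)c_j^*\to\ii^{(p)}_\varphi(a)$ in $L^p(\M)$.
\end{proof}

Given an \emph{fns} weight $\varphi$, write $\M^{(0)}$ for the span of the
projections of finite weight. For a positive $a\in\fm_\varphi$, the finite sums
of spectral projections
\begin{equation}\label{simple}
a_n=\frac1n\sum_{k\ge1}\chi_{[k/n,\infty)}(a)\quad\text{satisfy}\quad
a_n\in\M^{(0)},\quad 0\le a_n\le a,\quad \|a-a_n\|\le\frac1n .
\end{equation}
Thus $\M^{(0)}$ is $\sigma$-weakly dense in $\M$. Moreover
$a_n=a^{1/2}w_na^{1/2}$ with contractions $w_n\to1$ strongly, so
$\ii^{(p)}_\varphi(a_n)\to\ii^{(p)}_\varphi(a)$ weakly. Hence
$\ii^{(p)}_\varphi(\M^{(0)})$ is dense in $L^p(\M)$.

A normal weight $\psi$ is \emph{locally absolutely continuous} with respect to
$\varphi$, written $\psi\ll_{loc}\varphi$, if it is finite on every projection
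on which $\varphi$ is finite. In that case $\M^{(0)}\subset\fm_\psi$, and so
$\psi$ is semifinite. We can now recall the definitions of \cite{GLa}.

\begin{definition}\label{def}
Let $1\le q\le p<\infty$.
\begin{enumerate}
\item A normal Jordan $*$-morphism $J:\M_1\to\M_2$ \emph{induces a (generalised)
composition operator} for $(p,q)$ if $\varphi_2\circ J\ll_{loc}\varphi_1$ and
the map $\ii^{(p)}_{\varphi_1}(a)\mapsto\ii^{(q)}_{\varphi_2}(J(a))$,
$a\in\M_1^{(0)}$, extends to a bounded operator $L^p(\M_1)\to L^q(\M_2)$.
\item Let $\psi\ll_{loc}\varphi$ have central support (the only case that will
occur). Then $\M$ \emph{admits a bounded change of weights} from $\varphi$ to
$\psi$ for $(p,q)$ if $\ii^{(p)}_\varphi(a)\mapsto\ii^{(q)}_\psi(a)$,
$a\in\M^{(0)}$, extends to a bounded operator $L^p(\M)\to L^q(\M)$. It admits a
\emph{bounded change of weights scale} for the ratio $r$ if this holds for all
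such pairs with $p/q=r$.
\end{enumerate}
\end{definition}

By Lemma \ref{same}, the two boundedness conditions say respectively that for
some constant $C$
\begin{equation}\label{ineq}
\|J(a)\|_{q,\varphi_2}\le C\|a\|_{p,\varphi_1}\quad(a\in\M_1^{(0)}),\qquad
\|a\|_{q,\psi}\le C\|a\|_{p,\varphi}\quad(a\in\M^{(0)}).
\end{equation}

\begin{remark}\label{infty}
For $p=\infty>q$, the second definition is read with $\ii^{(\infty)}(a)=a$. The
first is replaced in \cite{GLa} by the requirement that
$\ii^{(q)}_{\varphi_2}\circ J$ be defined and bounded on all of $\M_1$. For
$p=q=\infty$ all the maps are contractions, and only local absolute continuity
is left. We keep that requirement in this case, as does the proof in \cite{GLa}.
\end{remark}

\section{Describing the morphisms that induce composition operators}

\subsection*{An estimate for positive maps}

Classically, an inequality $\|Tf\|_q\le C\|f\|_p$ for a positive operator need
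only be tested on $f\ge0$, because $|Tf|\le T|f|$. This argument fails here,
since $\|\,|a|\,\|_{p,\varphi}$ is not controlled by $\|a\|_{p,\varphi}$. We
recover its conclusion in three steps.

\subsubsection*{Step (I): Positive functionals}

\begin{lemma}\label{sep}
Let $1\le p<\infty$, and let $f$ be a normal positive functional on $\M$. If
$f(a)\le\|a\|_{p,\omega}$ for all $a\ge0$, then $|f(a)|\le\|a\|_{p,\omega}$ for
all $a\in\M$.
\end{lemma}

\begin{proof}
Put $k=h_\omega^{1/(2p)}$ and
\[
K=\{kbk: b\in L^{p^*}(\M)_+,\ \|b\|_{p^*}\le1\}\subset L^1(\M).
\]
The map $b\mapsto kbk$ is weak$^*$-to-weak continuous, so $K$ is weakly compact,
and the convex set $K-L^1(\M)_+$ is closed. If $h_f$ were outside this set, the
Hahn--Banach theorem would give $a=a^*\in\M$ with
\[
f(a)>\sup\{\tr(xa):x\in K-L^1(\M)_+\}.
\]
Finiteness of the supremum forces $a\ge0$. The supremum is then
$\|kak\|_p=\|a\|_{p,\omega}$, contrary to the hypothesis.

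Hence $h_f\le kbk=|b^{1/2}k|^2$ for some $b$ as above. By Lemma \ref{contr}(1)
and the polar decomposition, $h_f^{1/2}=vb^{1/2}k$ for a contraction $v\in\M$.
H\"older's inequality now gives, for every $a\in\M$,
\[
|f(a)|=|\tr(b^{1/2}v^*vb^{1/2}\,kak)|\le\|kak\|_p. \qedhere
\]
\end{proof}

\subsubsection*{Step (II): Finite weights}

In this step and the next, $T:\M\to\N$ is a normal positive contraction, $1\le
p,q,t<\infty$, and $C>0$.

\begin{lemma}\label{finite}
If $\|T(a)\|_{q,\nu}\le C\|a\|_{p,\omega}$ for all $a\ge0$, then
\[
\|T(a)\|_{tq,\nu}\le(4C)^{1/t}\|a\|_{tp,\omega}\qquad(a\in\M).
\]
\end{lemma}

\begin{proof}
For a positive $y$ in the unit ball of $L^{q^*}(\N)$, Lemma \ref{sep} applies to
the functional $a\mapsto C^{-1}\tr(y\,h_\nu^{1/(2q)}T(a)h_\nu^{1/(2q)})$. Every
element of that ball has the form $y_1-y_2+iy_3-iy_4$ with four such elements.
By duality, the case $t=1$ follows.

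Let $e$ and $e'$ be the supports of $\omega$ and $\nu$. The case $t=1$, applied
to $a-eae$, shows that $e'T(a)e'=e'T(eae)e'$. We may therefore replace $T$ by
the map $e'T(\cdot)e':e\M e\to e'\N e'$, and so assume that $\omega$ and $\nu$
are faithful. By (K), we can interpolate between the case $t=1$ and the bound
$\|T(a)\|\le\|a\|$, which gives the result.
\end{proof}

\subsubsection*{Step (III): Arbitrary weights}

\begin{proposition}\label{key}
Let $\varphi$ and $\psi$ be normal weights on $\M$ and $\N$ respectively.
\begin{enumerate}
\item If $\psi\circ T\le C\varphi$, then
$\|T(a)\|_{q,\psi}\le(4C)^{1/q}\|a\|_{q,\varphi}$ for all $a\in\M$.
\item If $\varphi$ is \emph{fns} and $\|T(a)\|_{q,\psi}\le C\|a\|_{p,\varphi}$
for all positive $a\in\M^{(0)}$, then
\[
\|T(a)\|_{tq,\psi}\le(16C)^{1/t}\|a\|_{tp,\varphi}\qquad(a\in\M).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $\nu\le\psi$, put $\omega=C^{-1}\nu\circ T\le\varphi$. By
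\eqref{values}, $\|T(a)\|_{1,\nu}=C\|a\|_{1,\omega}$ for $a\ge0$. Apply Lemma
\ref{finite} to the pair $(1,1)$ with $t=q$, and take the supremum over $\nu$.

(2) By \eqref{simple}, lower semicontinuity and monotonicity, the hypothesis
holds for all positive $a\in\fm_\varphi$. Choose $\omega_j\uparrow\varphi$.
Lemma \ref{contr} provides maps $U_j(a)=c_j^*ac_j$ such that $\varphi\circ
U_j=\omega_j$ and $U_j(a)\to a$ $\sigma$-weakly. In particular $U_j$ takes its
values in $\fm_\varphi$. For $\nu\le\psi$ and $a\ge0$, the hypothesis and part
(1) give
\[
\|TU_j(a)\|_{q,\nu}\le C\|U_j(a)\|_{p,\varphi}\le4C\|a\|_{p,\omega_j}.
\]
By Lemma \ref{finite}, it follows that for every $a\in\M$
\[
\|TU_j(a)\|_{tq,\nu}\le(16C)^{1/t}\|a\|_{tp,\omega_j}
\le(16C)^{1/t}\|a\|_{tp,\varphi}.
\]
Pass to the limit in $j$ by lower semicontinuity, and take the supremum over
$\nu$.
\end{proof}

\subsection*{Applying the estimate to a Jordan morphism}

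From now on $J:\M_1\to\M_2$ is a normal Jordan $*$-morphism, and hence a normal
positive contraction. Let $\B$ be the von Neumann algebra generated by
$J(\M_1)$, with unit $u=J(1)$. Let $z$ be a central projection of $\B$ such that
$zJ$ is a $*$-homomorphism and $(1-z)J$ is a $*$-antihomomorphism. Put
\[
\varphi_z=\varphi_2\circ zJ,\qquad \varphi_{1-z}=\varphi_2\circ(1-z)J,\qquad
\varphi_J=\varphi_2\circ J=\varphi_z+\varphi_{1-z}.
\]
The kernels of $zJ$ and $(1-z)J$ are $\sigma$-weakly closed ideals, say
$\M_1(1-e_z)$ and $\M_1(1-e_{1-z})$. The central projections $e_z$ and
$e_{1-z}$ are the supports of $\varphi_z$ and $\varphi_{1-z}$, so $\varphi_J$
has central support as well. The range of $zJ$ is a von Neumann algebra and
generates $z\B$. Hence $zJ$ restricts to a $*$-isomorphism of $\M_1e_z$ onto
$z\B$. Likewise $(1-z)J$ restricts to a $*$-antiisomorphism of $\M_1e_{1-z}$
onto $(1-z)\B$.

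As in \cite{GLa}, we say that $\varphi_z$ and $\varphi_{1-z}$ \emph{commute} if
their restrictions to $\M_1e_ze_{1-z}$ do. We call $\B$ \emph{invariant} if
$\sigma^{\varphi_2}_t(\B)=\B$ for all $t\in\mathbb R$. Write
\[
N_q(a)=\|a\|_{q,\varphi_z}+\|a\|_{q,\varphi_{1-z}}.
\]

\begin{lemma}\label{compare}
Let $\varphi_J$ be semifinite, $1\le q<\infty$ and $a\in\M_1$.
\begin{enumerate}
\item We always have $\|J(a)\|_{q,\varphi_2}\le4N_q(a)\le8\|a\|_{q,\varphi_J}$.
\item If $\B$ is invariant, then $N_q(a)\le8\|J(a)\|_{q,\varphi_2}$.
\item If $\varphi_z$ and $\varphi_{1-z}$ commute and $a\ge0$, then
$\|a\|_{q,\varphi_J}\le16N_q(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first inequality, apply Proposition \ref{key}(1) to $zJ$ and to
$(1-z)J$, and add. The second holds because
$\varphi_z,\varphi_{1-z}\le\varphi_J$.

(2) Choose positive $a_i\uparrow1$ with $\varphi_J(a_i)<\infty$. Then
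$J(a_i)\uparrow u$, so $\varphi_2|_\B$ is semifinite and (T) provides
$E:\M_2\to\B$. Define a normal positive contraction $R:\M_2\to\M_1e_z$ by
$zJ(R(x))=zE(x)$. For $x\ge0$ we have
$\varphi_z(R(x))=\varphi_2(zE(x))\le\varphi_2(x)$. Also $R(J(a))=ae_z$. By
Proposition \ref{key}(1),
\[
\|a\|_{q,\varphi_z}=\|R(J(a))\|_{q,\varphi_z}\le4\|J(a)\|_{q,\varphi_2}.
\]
The same argument applies to $1-z$.

(3) Put $g=e_ze_{1-z}$. On $\M_1g$ we have $\varphi_{1-z}=(\varphi_z)_d$ as in
(PT). Let $P_0\in\M_1g$ be the spectral projection of $d$ for $[0,1]$, and let
$Q_0=g-P_0$. Since $dP_0\le P_0$ and $Q_0\le dQ_0$, on $\M_1g$ we get
\begin{align*}
\varphi_J(P_0\cdot P_0)&=(\varphi_z)_{P_0}+(\varphi_z)_{dP_0}\le2\varphi_z,\\
\varphi_J(Q_0\cdot Q_0)&=(\varphi_z)_{Q_0}+(\varphi_z)_{dQ_0}\le2\varphi_{1-z}.
\end{align*}
Moreover $\varphi_J=\varphi_z$ on $\M_1(e_z-g)$, and $\varphi_J=\varphi_{1-z}$
on $\M_1(1-e_z)$. So the projections $P=P_0+e_z-g$ and $Q=1-P$ satisfy
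$\varphi_J(P\cdot P)\le2\varphi_z$ and $\varphi_J(Q\cdot Q)\le2\varphi_{1-z}$ on
all of $\M_1$. For $a\ge0$ we have $a\le a+(P-Q)a(P-Q)=2(PaP+QaQ)$. Proposition
\ref{key}(1), applied to the two compressions, now yields
\[
\|a\|_{q,\varphi_J}\le2\|PaP\|_{q,\varphi_J}+2\|QaQ\|_{q,\varphi_J}
\le16N_q(a). \qedhere
\]
\end{proof}

\subsubsection*{The main result}

\begin{theorem}[Goldstein--Labuschagne]\label{main}
Let $J$, $\B$ and $z$ be as above.
\begin{enumerate}
\item[(a)] Let $1\le r<\infty$. Then $J$ induces composition operators for all
the pairs $(p,q)$ with $p/q=r$ if and only if $\varphi_J\ll_{loc}\varphi_1$ and
$\M_1$ admits a bounded change of weights scale from $\varphi_1$ to $\varphi_J$
for the ratio $r$.
\item[(b)] For $1\le q\le p\le\infty$, consider the following statements.
\begin{enumerate}
\item[(1)] $J$ induces a composition operator for $(p,q)$.
\item[(2)] $\varphi_J\ll_{loc}\varphi_1$, and $\M_1\times\M_1$ admits a bounded
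change of weights from $(\varphi_1,\varphi_1)$ to $(\varphi_z,\varphi_{1-z})$
for $(p,q)$.
\item[(3)] $\varphi_J\ll_{loc}\varphi_1$, and $\M_1$ admits a bounded change of
weights from $\varphi_1$ to $\varphi_J$ for $(p,q)$.
\end{enumerate}
Then $(3)\Rightarrow(2)\Rightarrow(1)$. If $\B$ is invariant, then
$(1)\Leftrightarrow(2)$. If $\varphi_z$ and $\varphi_{1-z}$ commute, then
$(2)\Leftrightarrow(3)$. If $\B=J(\M_1)$, these two weights do commute, for
every choice of $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (b). The change of weights in (2) is the direct sum of those from
$\varphi_1$ to $\varphi_z$ and from $\varphi_1$ to $\varphi_{1-z}$, so it is
bounded exactly when both of these are.

\medskip\noindent\textbf{(b) for $p<\infty$:} Each statement includes
$\varphi_J\ll_{loc}\varphi_1$, so we assume this; in particular $\varphi_J$ is
semifinite. By \eqref{ineq}, statements (1), (2) and (3) then say respectively
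that
\[
\|J(a)\|_{q,\varphi_2},\qquad N_q(a),\qquad \|a\|_{q,\varphi_J}
\]
are bounded on $\M_1^{(0)}$ by a multiple of $\|a\|_{p,\varphi_1}$. So Lemma
\ref{compare}(1) gives $(3)\Rightarrow(2)\Rightarrow(1)$, and Lemma
\ref{compare}(2) gives $(1)\Rightarrow(2)$ for invariant $\B$. If (2) holds and
the weights commute, Lemma \ref{compare}(3) gives the bound in (3) for positive
$a$. Proposition \ref{key}(2), with $T={\rm id}$ and $t=1$, extends it to all
$a$.

\medskip\noindent\textbf{(b) for $p=\infty$:} If $q=\infty$, the three
statements coincide by Remark \ref{infty}. So let $q<\infty$. A change of
weights from $\varphi_1$ to $\psi$ is bounded for $(\infty,q)$ exactly when
$\psi(1)<\infty$. Indeed, sufficiency is H\"older's inequality. Conversely, a
bound for $\|\cdot\|_{q,\psi}$ on the unit ball of $\M_1^{(0)}$ passes by
\eqref{simple} and lower semicontinuity to the positive contractions in
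$\fm_{\varphi_1}$. It then passes to $1$, and \eqref{values} applies.

Thus (2) and (3) both say that $\varphi_J(1)<\infty$. In that case
$J(\M_1)\subset\fm_{\varphi_2}$, and Lemma \ref{compare}(1) gives
$\|J(a)\|_{q,\varphi_2}\le8\varphi_J(1)^{1/q}\|a\|$, which is (1). Conversely,
assume (1) and let $\B$ be invariant. By (T), the weight $\psi=\varphi_2(u\cdot
u)$ is dominated by $\varphi_2$. Hence, by Lemma \ref{same},
\[
\varphi_J(1)^{1/q}=\|1\|_{q,\psi}=\|u\|_{q,\psi}\le\|u\|_{q,\varphi_2}
=\|\ii^{(q)}_{\varphi_2}(J(1))\|_q<\infty.
\]

\medskip\noindent\textbf{The last claim of (b):} If $\B=J(\M_1)$, write
$z=J(x)$. Then $zJ(1-x)=0$ and $(1-z)J(x)=0$, that is, $e_z=xe_z$ and
$xe_{1-z}=0$. So $e_ze_{1-z}=0$, and the weights commute trivially.

\medskip\noindent\textbf{(a):} The ``if'' part is $(3)\Rightarrow(1)$ for each
pair. For the converse, the pair $(r,1)$ gives $\varphi_J\ll_{loc}\varphi_1$
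and, by \eqref{values} and \eqref{ineq},
\[
\|a\|_{1,\varphi_J}=\varphi_2(J(a))=\|J(a)\|_{1,\varphi_2}\le
C\|a\|_{r,\varphi_1}\qquad(0\le a\in\M_1^{(0)}).
\]
Proposition \ref{key}(2), with $T={\rm id}$ and $t=q$, turns this into
$\|a\|_{q,\varphi_J}\le(16C)^{1/q}\|a\|_{rq,\varphi_1}$ for all $a\in\M_1$ and
all $1\le q<\infty$. This is the required scale.
\end{proof}

\begin{thebibliography}{GLa}

\bibitem[Be]{Be} S. Beigi, \emph{Sandwiched R\'enyi divergence satisfies data
processing inequality}, J. Math. Phys. \textbf{54} (2013), 122202.

\bibitem[BeL]{BeL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces},
Springer, 1976.

\bibitem[CLR]{CLR} C. Coine, M. Laforge and \'E. Ricard, \emph{Schur tests and
estimates for positive semigroups on non commutative $L_p$}, arXiv:2609.09339.

\bibitem[GLa]{GLa} S. Goldstein and L. E. Labuschagne, \emph{Composition
operators on Haagerup $L^p$-spaces}, arXiv:math/0603612.

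\bibitem[GL1]{GL1} S. Goldstein and J. M. Lindsay, \emph{KMS-symmetric Markov
semigroups}, Math. Z. \textbf{219} (1995), 591--608.

\bibitem[GL2]{GL2} S. Goldstein and J. M. Lindsay, \emph{Markov semigroups
KMS-symmetric for a weight}, Math. Ann. \textbf{313} (1999), 39--67.

\bibitem[H1]{H1} U. Haagerup, \emph{Normal weights on $W^*$-algebras}, J. Funct.
Anal. \textbf{19} (1975), 302--317.

\bibitem[H2]{H2} U. Haagerup, \emph{Operator valued weights in von Neumann
algebras I}, J. Funct. Anal. \textbf{32} (1979), 175--206.

\bibitem[HJX]{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for
noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc.
\textbf{362} (2010), 2125--2165.

\bibitem[Je]{Je} A. Jen\v{c}ov\'a, \emph{R\'enyi relative entropies and
noncommutative $L_p$-spaces}, Ann. Henri Poincar\'e \textbf{19} (2018),
2513--2542.

\bibitem[JS]{JS} M. Junge and D. Sherman, \emph{Noncommutative $L^p$ modules},
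J. Operator Theory \textbf{53} (2005), 3--34.

\bibitem[Kos]{Kos} H. Kosaki, \emph{Applications of the complex interpolation
method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal.
\textbf{56} (1984), 29--78.

\bibitem[MR]{MR} A. M\"uller-Hermes and D. Reeb, \emph{Monotonicity of the
quantum relative entropy under positive maps}, Ann. Henri Poincar\'e \textbf{18}
(2017), 1777--1788.

\bibitem[PT]{PT} G. K. Pedersen and M. Takesaki, \emph{The Radon--Nikodym
theorem for von Neumann algebras}, Acta Math. \textbf{130} (1973), 53--87.

\bibitem[Tak]{Tak} M. Takesaki, \emph{Theory of Operator Algebras II}, Springer,
2003.

\bibitem[Tp]{Tp} M. Terp, \emph{$L^p$ spaces associated with von Neumann
algebras}, Notes, Copenhagen University, 1981.

\bibitem[Tp2]{Tp2} M. Terp, \emph{Interpolation spaces between a von Neumann
algebra and its predual}, J. Operator Theory \textbf{8} (1982), 327--360.

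\bibitem[W]{W} K. Watanabe, \emph{On isometries between non-commutative
$L^p$-spaces associated with arbitrary von Neumann algebras}, J. Operator Theory
\textbf{28} (1992), 267--279.

\end{thebibliography}

\end{document}
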